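\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\pf{\noindent\textbf{Proof:}\quad}
\def\qed{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Cauchy Limit Theorems for Supercritical Superprocesses with Infinite Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we find the fluctuations of the spatial distribution of a class of supercritical superprocesses with infinite mean. Whenever the law of large numbers holds, the fluctuations of every centered linear functional are asymptotically Cauchy. No regular variation or domain of attraction condition is imposed, and the three regimes of the finite mean theory merge into one. The convergence takes place along a deterministic set of times of density one, and along all times under a weak one-sided tail condition. We give a necessary and sufficient condition for the law of large numbers, so the range of the theorem is explicit. We also identify the limit field on each eigenspace and, for regular tails, on all test functions.
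\end{abstract}

\section{Introduction}

The fluctuations of a supercritical branching population depend on a competition between growth and mixing. Kesten and Stigum \cite{KS} and Athreya \cite{Ath} showed, for finitely many types, that there are three regimes, according as the relevant eigenvalue is below, at or above half the growth rate. Spatial versions were obtained by Asmussen and Hering \cite{AH}, by Adamczak and Mi{\l}o\'s \cite{AM} and by Mi{\l}o\'s \cite{Mi}. In \cite{RSZ}, Ren, Song and Zhang proved one central limit theorem covering all three regimes for superprocesses over a general symmetric motion, under a second moment condition. Non-symmetric motions and non-local branching were treated in \cite{RSZ2, DH, Yang}. The second moment condition was removed, for Ornstein-Uhlenbeck motion, by Marks and Mi{\l}o\'s \cite{MM} and by Ren, Song, Sun and Zhao \cite{RSSZ, RSSZ2}. They assume that the branching is close to $(1+\beta)$-stable with $0<\beta<1$, and they again find three regimes, now with $(1+\beta)$-stable limits.

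All these results are built on the mean semigroup and its martingales. When the mean is infinite, the growth of the total mass is described by Grey's theorem \cite{Grey}, and the descendants of a single ancestor eventually dominate, see \cite{DL, FM}. The spatial results that we know of concern Neveu's mechanism $z\log z$. Fleischmann and Sturm \cite{FS} constructed this superprocess, and Fleischmann and Wachtel \cite{FW} showed that it localizes on large scales. We know of no fluctuation theorem for the spatial distribution when the mean is infinite.

The purpose of this paper is to prove one. We add to the branching mechanism of \cite{RSZ} an arbitrary non-explosive, spatially homogeneous component with infinite mean. One might expect a limit theorem to require a regular tail, as it does for sums of independent variables. One might also expect the early history to dominate the fluctuations, since the growth is faster than exponential. Neither is true. As soon as the spatial distribution obeys the law of large numbers, its fluctuations are Cauchy and independent of the early history, apart from a set of times of density zero.

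The reason is that the population runs through many orders of magnitude while a particle hardly moves. During this sweep, births of any fixed mass $y$ produce families whose relative sizes $s$ have intensity proportional to $s^{-2}ds$. The shape of this intensity does not depend on $y$, so irregularities in the law of $y$ are averaged out. That exponential growth creates such a tail is the observation of Luria and Delbr\"uck \cite{LD}. The same intensity underlies the genealogy of Neveu's process \cite{BL}, and our centering term is related to the bias found by Hallatschek \cite{Ha}.

In the proof, moments are replaced by a local estimate for the logarithm of the total mass. We then solve the log-Laplace equation approximately for small complex data, and use the sweep to replace its nonlinear term by a multiple of $z\log z$.

\subsection{Spatial process}

We use the spatial processes of \cite{RSZ}, without killing. Let $E$ be a locally compact separable metric space with at least two points, and let $m$ be a $\sigma$-finite Borel measure of full support. Let $\xi$ be a conservative $m$-symmetric Hunt process whose semigroup $P_t$ has a continuous, strictly positive, symmetric density $p_t(x,y)$. We assume:
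\begin{description}
\item[(a)] $\int_E p_t(x,x)\,m(dx)<\infty$ for all $t>0$;
\item[(b)] $\int_E p_{t_0}(x,x)^2\,m(dx)<\infty$ for some $t_0>0$.
\end{description}

\subsection{Superprocesses}

The branching mechanism is
$$
\psi(x,z)=-\alpha(x)z+\psi_0(x,z)-\Phi(z),
$$
where
$$
\psi_0(x,z)=b(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy),\qquad \Phi(z)=\int_0^\infty(1-e^{-zy})\,\nu(dy).
$$
The first two terms are as in \cite{RSZ}: the coefficients are Borel, $b\ge0$, and $|\alpha|$ and $2b+\int y^2n(\cdot,dy)$ are bounded by a constant $M$. The measure $\nu$ is any finite measure on $(0,\infty)$ with
\begin{equation}\label{nu}
\int_0^\infty y\,\nu(dy)=\infty,\qquad \int_{0+}\frac{dz}{\Phi(z)}=\infty .
\end{equation}
Every spatially homogeneous non-explosive mechanism with infinite mean has this form.

The superprocess $\{X_t,\P_\mu\}$ is a right continuous Markov process in the space of finite measures on $E$. For bounded Borel $g$ with $\inf g>0$ we have $\P_\mu e^{-\la g,X_t\ra}=e^{-\la V_tg,\mu\ra}$, where $V_tg$ is the unique locally bounded nonnegative solution of
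$$
V_tg=P_tg-\int_0^tP_{t-r}\psi(\cdot,V_rg)\,dr .
$$
It is the increasing limit of the processes obtained by restricting $\nu$ to $(0,j]$; see \cite{ER} and \cite[Theorems 2.1 and 2.2]{ZZ}. By \eqref{nu} and comparison with $v'=Mv+\Phi(v)$, we have $V_t\eps\to0$ as $\eps\to0$, so there is no explosion. We write $\|X_t\|=\la1,X_t\ra$.

Let $T_t$ be the Feynman-Kac semigroup of $\xi$ with potential $\alpha$. It would be the mean semigroup if $\nu$ were zero. As recalled in \cite[Section 1.2]{RSZ}, $T_t$ is compact on $L^2(m)$ and its generator has eigenvalues $-\lambda_1>-\lambda_2>\cdots$. The first is simple, with a continuous positive eigenfunction $\phi$, normalized by $\la\phi,\phi\ra_m=1$. The sign of $\lambda_1$ plays no role. We assume that
\begin{equation}\label{phi}
K^{-1}\le\phi\le K\quad\mbox{for some }K\ge 1.
\end{equation}
In particular $m$ is finite. Condition \eqref{phi} holds for every motion if $\alpha$ is constant, which covers super Ornstein-Uhlenbeck processes. It holds for every bounded $\alpha$ if $p_1$ is bounded above and away from zero. This covers reversible irreducible chains on finitely many types and Brownian motion on compact connected manifolds.

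Put
$$
Z_t:=\la\phi,X_t\ra,\qquad \cS:=\{Z_t\to\infty\}.
$$
Initial measures are always taken from the class $\cM_0$ of nonzero finite measures with $\int p_{t_0}(x,x)^{1/2}\mu(dx)<\infty$. It contains those with compact support. Lemma \ref{size} shows that $\P_\mu(\cS)>0$.

\subsection{Main result}

\subsubsection{A basic convergence result}

Let $L(y):=\int (x\wedge y)\,\nu(dx)$, and consider the condition
\begin{equation}\tag{N}
\lim_{y\to\infty}\frac{L(ye^{L(y)})}{L(y)}=1 .
\end{equation}
It says that $x\mapsto L(e^x)$ is slowly varying in the sense of Beurling \cite[Section 2.11]{BGT}. Since $L(y)=\int_0^y\nu(x,\infty)\,dx$, it holds whenever $y\,\nu(y,\infty)\to0$. It fails for Neveu's mechanism.

\begin{thrm}\label{LLN}
If {\rm(N)} holds, then for all $\mu\in\cM_0$ and $f\in L^4(m)$,
\begin{equation}\label{lln}
\frac{\la f,X_t\ra}{Z_t}\to\la f,\phi\ra_m\quad\mbox{in }\P_\mu(\cdot\mid\cS)\mbox{-probability}.
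\end{equation}
Conversely, if \eqref{lln} holds for one $\mu\in\cM_0$ and all bounded Borel $f$, then {\rm(N)} holds.
\end{thrm}

\subsubsection{Main result}

Define
$$
\Lambda(z):=\Phi(z)/z,\qquad \ell(z):=-z\Lambda'(z)=\Lambda(z)-\Phi'(z).
$$
Roughly, $\Lambda(1/Z)$ is the growth rate of a population of size $Z$. Note that $\Lambda(0+)=\infty$. For $\lambda\in\R$ and $u>0$, let $v^\lambda_r(u)$, $r\ge0$, be the solution of
$$
v'=v(\Lambda(v)-\lambda),\qquad v_0=u .
$$
For $k\ge2$ put
$$
I_k(u):=\int_0^\infty e^{-(\lambda_k-\lambda_1)r}\,\ell(v_r^{\lambda_k}(u))\,dr .
$$
Under (N), for large $z$ the equation $uI_k(u)=1/z$ has a unique solution $u_k(z)$; see Lemma \ref{N}.

Let $\mathcal H:=\{f\in L^4(m):\la f,\phi\ra_m=0\}$. For nonzero $f\in\mathcal H$, let $k=\gamma(f)\ge2$ be the index of the first eigenspace on which $f$ has a nonzero projection, and define
\begin{align*}
\sigma_f(u)&:=\frac\pi2\int_0^\infty e^{\lambda_1r}\la|T_rf|,\phi\ra_m\,\ell(v^{\lambda_k}_r(u))\,dr,\\
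d_f(u)&:=-\int_0^\infty e^{\lambda_1r}\la T_rf\log|T_rf|,\phi\ra_m\,\ell(v^{\lambda_k}_r(u))\,dr,\\
\Gamma_t(f)&:=\frac{\la f,X_t\ra/Z_t-d_f(u_k(Z_t))}{\sigma_f(u_k(Z_t))}.
\end{align*}
We set $\Gamma_t(f)=0$ when this is undefined. As in \cite{RSZ}, the normalization is a deterministic function of $Z_t$. Let $\cC$ be a standard Cauchy variable, so that $\mathbb Ee^{i\theta\cC}=e^{-|\theta|}$.

\begin{thrm}\label{main}
Suppose that the law of large numbers holds, that is, assume {\rm(N)}. Then there is a deterministic set $\cT\subset[0,\infty)$ with $\mathrm{Leb}(\cT\cap[0,t])/t\to1$ and the following property. For every $\mu\in\cM_0$, every nonzero $f\in\mathcal H$ and every event $B\subset\cS$ of positive probability, under $\P_\mu(\cdot\mid B)$,
$$
\Gamma_t(f)\stackrel{d}{\to}\cC,\qquad t\to\infty,\ t\in\cT .
$$
One can take $\cT=[0,\infty)$ if for each $p\in(0,1)$ there is $C_p<\infty$ such that
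\begin{equation}\tag{M}
\nu(by,\infty)\le C_p\,b^{-p}\,\nu(y,\infty),\qquad b,y\ge1 .
\end{equation}
\end{thrm}

The freedom to choose $B$ means that the limit is independent of the whole process. It corresponds to the independence of the Gaussian field and the martingale limit in \cite{RSZ}. We now derive the limit fields.

\begin{cor}\label{eigen}
Assume {\rm(N)} and let $k\ge2$. Under $\P_\mu(\cdot\mid\cS)$, as $t\to\infty$ in $\cT$, the variables $u_k(Z_t)\la f,X_t\ra$, with $f$ in the $k$-th eigenspace, converge jointly in law to a linear field $G_k$ with
$$
\mathbb Ee^{iG_k(f)}=\exp\Big\{-\Big\la\frac\pi2|f|+if\log|f|,\phi\Big\ra_m\Big\}.
$$
\end{cor}

\pf Here $\sigma_f=\frac\pi2\la|f|,\phi\ra_mI_k$ and $d_f=-\la f\log|f|,\phi\ra_mI_k$. Apply Theorem \ref{main} and the Cram\'er-Wold device. \qed

\begin{cor}\label{regular}
Suppose that $y\,\nu(y,\infty)\sim l(\log y)$, where $l$ is regularly varying and tends to $0$ at infinity. Under $\P_\mu(\cdot\mid\cS)$, as $t\to\infty$, the variables
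$$
\frac{\la f,X_t\ra}{Z_t\,l(\log Z_t)},\qquad f\in\mathcal H,
$$
converge in finite-dimensional distributions to a linear field $G$ with
$$
\mathbb Ee^{iG(f)}=\exp\Big\{-\int_0^\infty e^{\lambda_1r}\Big\la\frac\pi2|T_rf|+iT_rf\log|T_rf|,\phi\Big\ra_m dr\Big\}.
$$
\end{cor}

\pf Condition (N) holds, and so does (M), by Potter's bounds. By Karamata's theorem, $\ell(u)\sim l(\log(1/u))$ and $\Lambda(u)=o(\log(1/u))$. The index of $l$ lies in $[-1,0]$, by \eqref{nu}.

Write $v_r=v_r^{\lambda_k}(u)$ and $y_r=\log(1/v_r)$. Since $y'=\lambda_k-\Lambda(v)$, we have $y_r/y_0\to1$ as $u\to0$ for fixed $r$. Also, for each $\eps>0$, $y_0/y_r\le C_\eps e^{\eps r}$ until $v_r$ reaches a fixed small level, and after that time $\ell(v_r)$ is bounded. Hence $\ell(v_r)/\ell(u)$ tends to $1$ and is at most $C'_\eps e^{2\eps r}$. Dominated convergence gives the limits of $\sigma_f/\ell$, $d_f/\ell$ and $I_k/\ell$. In particular $\log(1/u_k(z))\sim\log z$. The conclusion follows as in Corollary \ref{eigen}. \qed

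\begin{remark}\rm
If $l(x)=x^{-p}$ with $0<p<1$, Lemma \ref{size} gives $(\log Z_t)^p/t\to p/(1-p)$ in probability on $\cS$. Thus $t\la f,X_t\ra/Z_t$ converges in law to $\frac{1-p}{p}G(f)$. The error in \eqref{lln} has order $1/t$, whatever the spectral gap.
\end{remark}

\begin{remark}\rm
The measure $\nu=\sum_{j\ge1}j^{-1}2^{-j}\delta_{2^j}$ is in the domain of attraction of no stable law, but it satisfies (N) and (M). The measure $\sum_{j\ge1}(jy_j)^{-1}\delta_{y_j}$ satisfies (N) for any sequence with $y_{j+1}\ge2y_j$, however sparse.
\end{remark}

\begin{remark}\rm
The exceptional times in the proof come from long ranges on which the tail of $\nu$ decays more slowly than $y^{-p}$ for some $p<1$. We expect that they cannot be removed in general, but we do not prove this. We also do not treat a rate of large births that varies in space.
\end{remark}

\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. Primes on $\psi$, $\psi_0$ and $F$ denote derivatives in $z$.

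\subsection{The log-Laplace equation}

Put $\rho:=\phi^2m$, $Q_th:=e^{\lambda_1t}T_t(\phi h)/\phi$ and $Y_t:=\phi X_t$. The norm of $L^p(\rho)$ is denoted by $\|\cdot\|_p$. The semigroup $Q_t$ is Markov and $\rho$-symmetric, and
\begin{equation}\label{gap}
\|Q_th-\rho(h)\|_2\le e^{-(\lambda_2-\lambda_1)t}\|h\|_2 .
\end{equation}
Let $q_t$ be its density with respect to $\rho$, and $A(x):=q_{t_0}(x,x)^{1/2}$. Since $q_t(x,x)$ decreases in $t$, the Cauchy-Schwarz inequality and (b) give
\begin{equation}\label{A}
q_t(x,y)\le A(x)A(y)\quad(t\ge t_0),\qquad A\in L^4(\rho),\qquad \la A,\mu\ra<\infty\quad(\mu\in\cM_0).
\end{equation}

For nonzero $f\in\mathcal H$ with $\gamma(f)=k$, put $\eta:=\lambda_k-\lambda_1$ and $f_r:=e^{\eta r}Q_r(f/\phi)$. The functions $f_r$ are nonzero and converge in $L^2$ to a nonzero limit. By \eqref{A} they converge in $L^4$. So $r\mapsto f_r$ is bounded and uniformly continuous in $L^4$, and $\inf_r\|f_r\|_1>0$. Since $\rho(f_r)=0$,
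\begin{equation}\label{sd}
\sigma_f(u)+id_f(u)=\int_0^\infty e^{-\eta r}\rho\Big(\frac\pi2|f_r|-if_r\log|\phi f_r|\Big)\ell(v_r^{\lambda_k}(u))\,dr .
\end{equation}
In particular $\sigma_f\asymp I_k$ and $|d_f|\lesssim I_k$.

The cumulant $U_tg:=V_t(\phi g)/\phi$ of $Y$ solves
\begin{equation}\label{U}
U_tg=Q_tg+\int_0^tQ_{t-r}F(\cdot,U_rg)\,dr,\qquad F(\cdot,z):=z(\Lambda(\phi z)-\lambda_1)-\frac{\psi_0(\cdot,\phi z)}{\phi}.
\end{equation}
For $\Re z\ge0$ we have $|\psi_0|\le M|z|^2$, $|\psi_0'|\le M|z|$ and $\Re\psi_0'\ge0$.

We will often use the following consequence of the Feynman-Kac formula. Suppose that $h_r=Q_rh_0+\int_0^rQ_{r-p}(B_ph_p+D_p)\,dp$ with bounded complex data, and that $\Re B_p(x)\le b_p$. Then
\begin{equation}\label{FK}
|h_r|\le e^{\int_0^rb}\,Q_r|h_0|+\int_0^re^{\int_p^rb}\,Q_{r-p}|D_p|\,dp .
\end{equation}
For real data the same formula gives the comparison principle for \eqref{U}.

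We need complex initial values. Since $Y_t$ is infinitely divisible, $U_tg(x)$ has a L\'evy-Khintchine representation \cite[Section 1.4]{Li}. This defines $U_tg$ for bounded complex $g$ with $\inf\Re g>0$, holomorphically in $g$, and shows that
\begin{equation}\label{re}
\Re U_tg\ge U_t(\Re g),\qquad |U_tg|\le3U_t|g| .
\end{equation}
Equation \eqref{U} and the identity
\begin{equation}\label{markov}
\P_\mu e^{-\la g,Y_t\ra}=\P_\mu e^{-\la U_sg,Y_{t-s}\ra}
\end{equation}
extend by analytic continuation.

If $\Re g,\Re\tilde g\ge\eps$, then \eqref{FK} gives $|U_tg-U_t\tilde g|\le C_{t,\eps}Q_t|g-\tilde g|$. Hence
$$
\P_\mu[\la|h|,Y_t\ra e^{-\eps Z_t}]\le C_{t,\eps}\la Q_t|h|,\phi\mu\ra .
$$
For $t\ge t_0$ it follows that $\la|h|,X_t\ra<\infty$ a.s. for each $h\in L^2$, and that $X_t\in\cM_0\cup\{0\}$ a.s. These two bounds also let us take $\Im g\in L^4$, by truncation. Then \eqref{U} holds in $L^2$, the first inequality in \eqref{re} persists, and \eqref{markov} holds for $t-s\ge t_0$. When we apply \eqref{FK} to such data, we apply it to the truncations and pass to the limit.

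\subsection{Estimates on the branching mechanism}

For $s>0$ and $\Re z\ge0$, put
$$
\kappa_0(s):=\frac{1-e^{-s}-se^{-s}}{s}\asymp s\wedge s^{-1},\qquad \kappa(s,z):=\frac{1-e^{-sz}-z(1-e^{-s})}{s}.
$$
Then
\begin{equation}\label{kernel}
\ell(v)=\int\kappa_0(vy)\,y\,\nu(dy),\qquad z(\Lambda(vz)-\Lambda(v))=\int\kappa(vy,z)\,y\,\nu(dy).
\end{equation}

\begin{lemma}\label{mech}
\begin{description}
\item[(1)] $v\Lambda(v)$ and $v\ell(v)$ are strictly increasing, $\Lambda(v)$ and $\ell(v)/v$ are decreasing, and $v|\Phi''(v)|\lesssim\ell(v)$.
\item[(2)] $|\kappa(s,z)|\lesssim(1+|z|^2)\kappa_0(s)$, and
$$
\int_0^\infty\kappa_0(s)\frac{ds}s=1,\qquad\int_0^\infty\kappa(s,z)\frac{ds}s=-z\log z .
$$
\item[(3)] If $0<x\le v$ and $\Re z\ge x$, then $\Re\Phi'(z)\le\Lambda(x)$ and
$$
|\Phi'(z)-\Lambda(v)|\le\Lambda(x)-\Lambda(v)+C(1+|z|/v)\,\ell(v).
$$
\end{description}
\end{lemma}

\pf For (1), note that $s\kappa_0(s)=\int_0^sxe^{-x}dx$, $\kappa_0(s)/s=\int_0^1xe^{-sx}dx$ and $se^{-s}\lesssim\kappa_0(s)$.

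The bound in (2) is Taylor's formula for $s\le1$ and is clear for $s>1$. Let $e(s)=(1-e^{-s})/s$. Then $\kappa_0(s)=-se'(s)$, which gives the first integral. The second vanishes at $z=1$, and its derivative for $\Re z>0$ is
$$
\int_0^\infty(e^{-sz}-e^{-s}-\kappa_0(s))\frac{ds}s=-\log z-1 .
$$
The formula extends to $\Re z=0$ by continuity.

For (3), we have $\Re\Phi'(z)\le\Phi'(x)\le\Lambda(x)$ and $\Phi'(z)-\Lambda(v)=\int(e^{-zy}-e(vy))\,y\,\nu(dy)$. The modulus of $e^{-zy}-e(vy)$ is at most $(|z|+v)y$ if $vy\le1$. If $vy>1$, it is at most $[e(xy)-e(vy)]+2/(vy)$. The term in square brackets is nonnegative for all $y$ and integrates to $\Lambda(x)-\Lambda(v)$. \qed

Fix $u_0\in(0,1)$ so small that, for $0<z\le u_0$,
\begin{equation}\label{u0}
\Lambda(z)\ge2|\lambda_1|+2,\qquad \inf_xF(x,z)\ge z\Lambda(z)/(2K).
\end{equation}
When another constant $\lambda$ is in use, we decrease $u_0$ so that also $\Lambda(u_0)\ge2|\lambda|+2$. Following Grey \cite{Grey}, we measure size by the clock
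$$
\tau^\lambda(w):=\int_w^{u_0}\frac{dz}{z(\Lambda(z)-\lambda)},\qquad\tau:=\tau^{\lambda_1},\qquad J_R(t):=\{w\le u_0:|\tau(w)-t|\le R\}.
$$
Changing $u_0$ adds a constant to $\tau$, which will not matter. By \eqref{nu}, $\tau^\lambda(0+)=\infty$. Since $\Lambda(0+)=\infty$, we have $\tau(bw)-\tau(w)\to0$ as $w\to0$ for every $b>0$. For $r\le\tau^\lambda(u)$,
\begin{equation}\label{clock}
\int_0^r\ell(v^\lambda_p(u))\,dp=\log\frac{\Lambda(u)-\lambda}{\Lambda(v_r^\lambda(u))-\lambda}.
\end{equation}

\begin{lemma}\label{N}
For each $\lambda\in\R$, condition {\rm(N)} is equivalent to
\begin{equation}\label{N'}
\lim_{u\to0}\int_0^1\ell(v^\lambda_r(u))\,dr=0 .
\end{equation}
It implies that $\Lambda$ is slowly varying at $0$, that $\ell(u)=o(\Lambda(u))$ and that $I_k(0+)=0$. Moreover, $I_k$ is continuous, $uI_k(u)$ is strictly increasing and $I_k(u)/u$ is decreasing.
\end{lemma}

\pf Say that an increasing unbounded function $H$ has property (B) if $H(y+H(y))/H(y)\to1$. By iteration, (B) implies $H(y+cH(y))/H(y)\to1$ for all $c>0$. So (B) passes to asymptotically equivalent increasing functions. It also implies that $H(\log\cdot)$ is slowly varying.

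Now $\Lambda(u)=\int e^{-uy}dL(y)$. By Karamata's Tauberian theorem, $\Lambda(1/y)\sim L(y)$ if either side is slowly varying. Thus (N) is equivalent to (B) for $H(y)=\Lambda(e^{-y})-\lambda$.

The solution of $y'=H(y)$ started at $y$ moves by at least $H(y)$ in unit time. It moves by at most $2H(y)$ if $H(y+2H(y))\le2H(y)$. By \eqref{clock}, (B) is therefore equivalent to \eqref{N'}.

By Lemma \ref{mech}(1), $\ell(u)\lesssim\Lambda(u)-\Lambda(2u)=o(\Lambda(u))$. The integral in \eqref{N'} is bounded over all $u>0$, because $\ell\le\Lambda(u_0)$ on $[u_0,\infty)$. Splitting $I_k$ into unit intervals gives $I_k(0+)=0$ by dominated convergence. Continuity of $I_k$ is clear. Finally, $v_r^\lambda(u)$ increases and $v_r^\lambda(u)/u$ decreases in $u$. Together with Lemma \ref{mech}(1), this gives the two monotonicity statements. \qed

\subsection{Estimates on the size of $X$}

Write $\Xi(t,w):=\P_\mu e^{-wZ_t}=e^{-\la U_tw,\phi\mu\ra}$.

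\begin{lemma}\label{size}
For $w\le u_0$, the function $U_rw$ increases in $r$, and
\begin{equation}\label{comp}
K^{-1}e^{-M}v_r^{\lambda_1}(w)\le U_rw\le Kv_r^{\lambda_1}(w),\qquad r\le\tau(w).
\end{equation}
The process $Z_t$ converges a.s. in $[0,\infty]$, $\P_\mu(\cS)>0$, and
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{t\to\infty}\P_\mu(\cS,\ 1/Z_t\notin J_R(t))=0 .
\end{equation}
\end{lemma}

\pf By \eqref{u0}, the constant $w$ is a subsolution of \eqref{U}, which gives the monotonicity. Write $v_r=v_r^{\lambda_1}(w)$. Then $Kv_r$ is a supersolution and $K^{-1}v_r\exp(-M\int_0^rv)$ is a subsolution. Since $v'\ge v$, we have $\int_0^rv\le1$ for $r\le\tau(w)$. This proves \eqref{comp}.

Let $\eps_0=K^{-1}e^{-M}u_0$. Since $U_r\eps_0\ge\eps_0$, the process $e^{-\eps_0Z_t}$ is a supermartingale, so $Z_t$ converges. For $t\ge\tau(w)$ we have $\Xi(t,w)\le e^{-\eps_0\la\phi,\mu\ra}$. Letting $t\to\infty$ and then $w\to0$ shows that $\P_\mu(\cS^c)<1$.

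If $\tau(w)=t+R$, then $\P_\mu(Z_t>1/w)\lesssim1-\Xi(t,w)\lesssim\tau^{-1}(R)$, which tends to $0$ as $R\to\infty$. If $\tau(w)=t-R$ and $t$ is large, then $U_tw\ge U_R\eps_0$ and
$$
(e^{-1}-e^{-2})\,\P_\mu(2/\eps_0\le Z_t\le1/w)\le\Xi(t,w)-\Xi(t,\eps_0)\le\Xi(R,\eps_0)-\Xi(\infty,\eps_0).
$$
The right side also tends to $0$ as $R\to\infty$, and \eqref{tight} follows. \qed

Let $\vartheta(x):=(e^{-x}-e^{-2x})/\log2$, so that $\int_0^\infty\vartheta(x)\,dx/x=1$. By Lemma \ref{size},
\begin{equation}\label{frullani}
\lim_{R\to\infty}\limsup_{t\to\infty}\P_\mu\Big|\mathbf 1_\cS-\int_{J_R(t)}\vartheta(wZ_t)\frac{dw}w\Big|=0 .
\end{equation}
Since $dw/w\asymp\Lambda(w)|d\tau(w)|$, errors of size $o(1/\Lambda(w))$ will be negligible in this integral. The next lemma is our substitute for moment bounds.

\begin{lemma}\label{local}
Fix $R>0$ and $\mu\in\cM_0$. For large $t$ and $w\in J_R(t)$,
\begin{equation}\label{loc1}
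\P_\mu[wZ_te^{-wZ_t}]\lesssim1/\Lambda(w).
\end{equation}
If {\rm(N)} holds, then also, uniformly in $h\ge0$,
\begin{equation}\label{loc2}
\P_\mu[w\la h,Y_t\ra e^{-wZ_t}]\lesssim\|h\|_{4/3}/\Lambda(w).
\end{equation}
\end{lemma}

\pf Let $\delta=2K\log2/\Lambda(w)$. By \eqref{u0}, $U_\delta(w/2)\ge w$. Put $W_r=U_{r+\delta}(w/2)-U_r(w/2)\ge0$. Then
$$
\tfrac12\P_\mu[wZ_te^{-wZ_t}]\le\Xi(t,w/2)-\Xi(t,w)\le\la W_t,\phi\mu\ra .
$$
By Lemma \ref{size} and the bound $F(x,z)\le C(1+z)$, the function $U_r(w/2)$ lies between two positive constants for $r\in[t-2t_0,t+1]$. So \eqref{FK} and \eqref{A} give $W_t\lesssim A\,\rho(AW_r)$ for $r\in[t-2t_0,t-t_0]$. The integral of $W_r$ over this interval telescopes and is $O(\delta)$. Hence $W_t\lesssim\delta A$, which proves \eqref{loc1}.

Let $B_r=F'(\cdot,U_rw)$. For $t_0\le r\le t$, let $\pi_r$ be the $\rho$-density at time $r$ of the $Q$-process started from $\phi\mu$ and weighted by the exponential of the integral of $B_{t-p}$ along its path, $0\le p\le r$. Differentiating \eqref{U} in the initial value gives
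$$
\P_\mu[\la h,Y_t\ra e^{-wZ_t}]=\Xi(t,w)\,\rho(h\pi_t).
$$
By H\"older's inequality and \eqref{loc1}, it is enough to bound $N_t$, where $N_r:=\|\pi_r\|_4/\|\pi_r\|_1$.

For $r\le\tau(w)$, \eqref{comp} and Lemma \ref{mech}(1) show that the spatial oscillation of $B_r$ is $O(\ell(v_r)+v_r)$, where $v_r=v_r^{\lambda_1}(w)$. For $\tau(w)\le r\le t$ it is bounded. By \eqref{N'}, its integrals over intervals of length $2t_0$ are bounded. So for $t_0\le s\le2t_0$, the function $\pi_{r+s}$ is comparable to a scalar multiple of $Q_s\pi_r$. By \eqref{A} and interpolation,
$$
N_{r+s}\le C\|\pi_r\|_2/\|\pi_r\|_1\le CN_r^{2/3}.
$$
Likewise $N_{t_0}\lesssim\|A\|_4\la A,\phi\mu\ra/\la\phi,\mu\ra$. Iterating, we see that $N_t$ is bounded. \qed

\section{Proof of the main theorem}

Until the proof of the converse part of Theorem \ref{LLN}, we assume (N). Fix a nonzero $f\in\mathcal H$, and write $k=\gamma(f)$, $\eta=\lambda_k-\lambda_1$ and $I=I_k$.

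Call a sequence of pairs $(u,a)$ \emph{admissible} if
$$
u\to0,\qquad I(u)\le a\le1,\qquad \ell(u)=o(a\Lambda(u)).
$$
We omit the index of the sequence. We will take $a=I(u)$ for Theorem \ref{main} and $a=1$ for Theorem \ref{LLN}. For $\theta\in\R$ put
$$
w:=ua,\qquad\chi:=\big(|\theta|\sigma_f(u)+i\theta d_f(u)\big)/a .
$$
Then $\chi$ is bounded and $\Re\chi\ge0$. For a fixed $T>0$ we also use the notation
$$
v_r:=v_r^{\lambda_k}(u),\quad\eps_r:=ae^{\eta r},\quad w_r:=\eps_rv_r,\quad S:=\eta^{-1}\log(1/a),\quad S':=S+T .
$$
Thus $\eps_S=1$, $w_0=w$ and $w_r'=(\Lambda(v_r)-\lambda_1)w_r$.

The first lemma is the heart of the proof. It says that the log-Laplace equation converts the oscillating datum $i\theta uf/\phi$ into the constant $\chi w$.

\begin{lemma}\label{pde}
Let $(u,a)$ be admissible, let $c$ vary in a compact subset of $\{\Re c>0\}$, and put $g=cw+i\theta uf/\phi$. Then
\begin{equation}\label{levels}
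w_{S'}\to0,\qquad\tau(w_{S'})=\tau(w)-S'+o(1),\qquad\Lambda(w_{S'})\sim\Lambda(w).
\end{equation}
There are $c_0,C>0$, independent of $T$, such that eventually $\Re U_{S'}g\ge c_0w_{S'}$, and
\begin{equation}\label{flat}
\limsup\big\|U_{S'}g/w_{S'}-c-\chi\big\|_{4/3}\le Ce^{-(\lambda_2-\lambda_1)T}.
\end{equation}
\end{lemma}

\pf \emph{Step 1: scalar estimates.} Fix $x\le u_0$ and let $r_x$ be the time at which $v_r=x$. Then
$$
a\ge I(u)\ge e^{-\eta r_x}\int_0^{r_x}\ell(v_r)\,dr .
$$
The integral tends to infinity by \eqref{clock}, because the mean is infinite. So $r_x-S\to\infty$, and $v_{S+T}\to0$ for every fixed $T$.

Splitting into unit intervals and using \eqref{N'}, we obtain, for each fixed $N$,
\begin{equation}\label{mass}
\int_0^\infty\frac{\ell(v_r)}{\eps_r}\,dr=\frac{I(u)}a\le1,\qquad\int_{(S-N)^+}^\infty\frac{\ell(v_r)}{\eps_r}\,dr\to0 .
\end{equation}
It follows that
\begin{equation}\label{half}
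\int_0^{S'}\eps_r^{-1/2}\ell(v_r)\,dr\to0 .
\end{equation}
By \eqref{clock}, $\Lambda(v_r)\sim\Lambda(u)$ uniformly on $[0,S']$. Each of $v_r$, $v_r/\eps_r$ and $w_r$ eventually has logarithmic derivative at least $1$ on $[0,S']$, and tends to $0$ at $r=S'$. Therefore
\begin{equation}\label{quad}
\int_0^{S'}(v_r+v_r/\eps_r+w_r)\,dr\to0 .
\end{equation}

For a fixed $\delta\in(0,e^{-\eta T}]$ we have $\delta w_r\le v_r$ on $[0,S']$. We claim that
\begin{equation}\label{Delta}
\Delta:=\int_0^{S'}(\Lambda(\delta w_r)-\Lambda(v_r))\,dr\to0 .
\end{equation}
By Fubini's theorem, $\Delta=\int\ell(x)\,\mathrm{Leb}\{r\le S':\delta w_r<x<v_r\}\,dx/x$. The function $\log w_r$ grows at rate at least $\Lambda(u)/2$. If $x=v_p\ge u$, the Lebesgue measure is at most $2\log(1/(\delta\eps_p))/\Lambda(u)$, and $dx/x\le2\Lambda(u)\,dp$. If $\delta w<x<u$, it is at most $2\log(x/(\delta w))/\Lambda(u)$, and $\ell(x)\le u\ell(u)/x$. Hence
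$$
\Delta\le4\int_0^{S'}\ell(v_p)\log\frac1{\delta\eps_p}\,dp+\frac{2\ell(u)}{\delta a\Lambda(u)},
$$
which tends to $0$ by \eqref{half} and admissibility.

On $[S,S']$ we have $|\Lambda(w_r)-\Lambda(v_r)|\le C_T\ell(v_r)$. With \eqref{Delta} this gives
\begin{equation}\label{Delta'}
\int_0^{S'}|\Lambda(w_r)-\Lambda(v_r)|\,dr\to0 .
\end{equation}
Now $\frac d{dr}\tau(w_r)=-(\Lambda(v_r)-\lambda_1)/(\Lambda(w_r)-\lambda_1)$, so \eqref{Delta'} gives the second part of \eqref{levels}. For the third, $0\le\Lambda(w)-\Lambda(u)\le\ell(u)/a=o(\Lambda(u))$, while $\Lambda(w_{S'})\sim\Lambda(v_{S'})\sim\Lambda(u)$.

\emph{Step 2: the real part.} The function
$$
\min(\Re c,1/K)\,w_r\exp\Big\{-\int_0^r\big(|\Lambda(w_p)-\Lambda(v_p)|+Mw_p\big)dp\Big\}
$$
is a subsolution of \eqref{U}. By \eqref{re}, \eqref{quad} and \eqref{Delta'}, eventually $\Re U_rg\ge c_0w_r$ on $[0,S']$, where $c_0=\frac12\min(\inf\Re c,1/K)$.

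\emph{Step 3: linearization.} Put
$$
\omega_r:=i\theta f_r+c\eps_r,\qquad z_r:=v_r\omega_r=w_r\,Q_r(g/w),\qquad h_r:=(U_rg-z_r)/w_r .
$$
By \eqref{U},
\begin{equation}\label{error}
h_r=\int_0^rQ_{r-p}(B_ph_p+D_p)\,dp,
\end{equation}
where $B_p$ is the average of $F'(\cdot,z)-\Lambda(v_p)+\lambda_1$ over the segment from $z_p$ to $U_pg$, and
$$
D_p:=\big(F(\cdot,z_p)-(\Lambda(v_p)-\lambda_1)z_p\big)/w_p .
$$
By \eqref{kernel},
\begin{equation}\label{D}
D_p=\frac1{\eps_p\phi}\int\kappa(v_py,\phi\omega_p)\,y\,\nu(dy)+O\big(v_p|\omega_p|^2/\eps_p\big).
\end{equation}
We have $\|\omega_p\|_4\le C$ on $[0,S]$ and $\|\omega_p\|_4\le C_T$ on $[S,S']$. So Lemma \ref{mech}(2), \eqref{mass} and \eqref{quad} give
\begin{equation}\label{Dbound}
\int_0^S\|D_p\|_2\,dp\le C,\qquad\int_S^{S'}\|D_p\|_2\,dp\to0 .
\end{equation}

Take $\delta=\min(c_0/K,e^{-\eta T})$. On the segment defining $B_p$ we have $\Re(\phi z)\ge\delta w_p$. Since $F'(\cdot,z)+\lambda_1=\Phi'(\phi z)-\psi_0'(\cdot,\phi z)$, Lemma \ref{mech}(3) gives
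\begin{align*}
\Re B_p&\le\Lambda(\delta w_p)-\Lambda(v_p),\\
|B_p|&\le\Lambda(\delta w_p)-\Lambda(v_p)+C(1+|\omega_p|+\eps_p|h_p|)(\ell(v_p)+v_p).
\end{align*}
The first bound, with \eqref{FK}, \eqref{Delta} and \eqref{Dbound}, shows that $\sup_{r\le S'}\|h_r\|_2=O(1)$. The second then shows that $\int_0^{S'}\|B_p\|_2\,dp\to0$.

By \eqref{error}, $h_{S'}-\int_0^{S'}Q_{S'-p}D_p\,dp$ tends to $0$ in $L^1$. It is bounded in $L^2$, so it tends to $0$ in $L^{4/3}$. By \eqref{gap} and \eqref{Dbound},
$$
\limsup\Big\|h_{S'}-\int_0^S\rho(D_p)\,dp\Big\|_{4/3}\le Ce^{-(\lambda_2-\lambda_1)T}.
$$
Also $z_{S'}/w_{S'}=c+i\theta e^{-\eta T}f_{S'}$. Thus \eqref{flat} will follow from
\begin{equation}\label{goal}
\int_0^S\rho(D_r)\,dr=\chi+o(1).
\end{equation}

\emph{Step 4: averaging over the sweep.} For $0\le r\le S$ and $s>0$, put
$$
H(r,s):=\rho\big(\kappa(s,\phi\omega_r)/\phi+\kappa_0(s)\,\omega_r\log(\phi\omega_r)\big).
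$$
By Lemma \ref{mech}(2), $|H(r,s)|\lesssim\kappa_0(s)$ and $\int_0^\infty H(r,s)\,ds/s=0$. The maps $r\mapsto\omega_r\in L^4$ are uniformly equicontinuous along the sequence. So the same is true of $H(\cdot,s)$, locally uniformly in $s$. We claim that
\begin{equation}\label{sweep}
\int y\,\nu(dy)\int_0^S\eps_r^{-1}H(r,v_ry)\,dr\to0 .
\end{equation}
Fix a large $N$ and consider three ranges of $y$.

If $uy>1/N$, then
$$
\kappa_0(v_ry)\le C_N\kappa_0(uy)\,u/v_r\le C_N\kappa_0(uy)e^{-r\Lambda(u)/2}.
$$
These $y$ contribute at most $C_N\ell(u)/(a\Lambda(u))$, which tends to $0$.

If $v_Sy<N$, then
$$
\eps_r^{-1}\kappa_0(v_ry)\le C_N\kappa_0(v_Sy)\,\eps_r^{-1}v_r/v_S\le C_N\kappa_0(v_Sy)e^{-(S-r)\Lambda(u)/2}.
$$
These $y$ contribute at most $C_N\ell(v_S)/\Lambda(u)$, which tends to $0$ by Lemma \ref{N}.

For the remaining $y$, substitute $s=v_ry$ and denote the inverse map by $r(s)$. The range of $s$ contains $[1/N,N]$. Uniformly in $y$,
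$$
dr=(1+o(1))\frac{ds}{s\Lambda(u)},\qquad|r(s)-r(1)|\le\frac{2|\log s|}{\Lambda(u)} .
$$
Since $\Lambda(u)\to\infty$, the ratio $\eps_{r(1)}/\eps_{r(s)}$ is eventually at most $(s\vee s^{-1})^{1/2}$, and it tends to $1$ uniformly on $[1/N,N]$. Hence, uniformly in $y$,
$$
\Lambda(u)\eps_{r(1)}\int_0^S\eps_r^{-1}H(r,v_ry)\,dr=\int_{1/N}^NH(r(1),s)\frac{ds}s+O(N^{-1/2})+o(1)=O(N^{-1/2})+o(1).
$$
With $\kappa_0$ in place of $H$, the left side is eventually at least $1/2$. So these $y$ contribute at most
$$
\big(O(N^{-1/2})+o(1)\big)\int y\,\nu(dy)\int_0^S\eps_r^{-1}\kappa_0(v_ry)\,dr ,
$$
and the double integral is at most $1$ by \eqref{mass}. Letting $N\to\infty$ proves \eqref{sweep}.

By \eqref{D}, \eqref{quad} and \eqref{sweep},
$$
\int_0^S\rho(D_r)\,dr=-\int_0^S\frac{\ell(v_r)}{\eps_r}\,\rho(\omega_r\log(\phi\omega_r))\,dr+o(1).
$$
Replacing $\omega_r$ by $i\theta f_r$ changes the $\rho$-integral by $O(\eps_r^{1/2})$, which is negligible by \eqref{half}. By \eqref{mass} we may then integrate up to infinity. Finally, since $\rho(f_r)=0$,
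$$
-\rho\big(i\theta f_r\log(i\theta\phi f_r)\big)=\frac\pi2|\theta|\,\rho(|f_r|)-i\theta\rho(f_r\log|\phi f_r|).
$$
Now \eqref{sd} gives \eqref{goal}. \qed

We next turn Lemma \ref{pde} into a limit theorem for populations of size about $1/w$. Let $\cC$ be independent of $X$.

\begin{lemma}\label{llt}
Let $(u,a)$ be admissible, let $t\to\infty$ along the same sequence, and suppose that $w=ua\in J_R(t)$ for a fixed $R$. Then for every bounded continuous $h:\R\to\R$,
$$
\Lambda(w)\,\P_\mu\Big[\vartheta(wZ_t)\Big(h\Big(\frac{\la f,X_t\ra}{aZ_t}\Big)-h\Big(\frac{\sigma_f(u)\cC+d_f(u)}a\Big)\Big)\Big]\to0 .
$$
\end{lemma}

\pf Fix $c>0$ and $\theta\in\R$. Apply Lemma \ref{pde} to $g=cw+i\theta uf/\phi$, and also, with $(c+\chi,0)$ in place of $(c,\theta)$, to $\tilde g=(c+\chi)w$. Put $t'=t-S'$. By \eqref{levels}, $t'\to\infty$ and eventually $c_0w_{S'}\in J_{R+1}(t')$. By \eqref{markov} and \eqref{loc2},
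\begin{align*}
\big|\P_\mu e^{-\la g,Y_t\ra}-\P_\mu e^{-\la\tilde g,Y_t\ra}\big|
&\le\P_\mu\big[\la|U_{S'}g-U_{S'}\tilde g|,Y_{t'}\ra e^{-c_0w_{S'}Z_{t'}}\big]\\
&\le C\big(e^{-(\lambda_2-\lambda_1)T}+o(1)\big)/\Lambda(w),
\end{align*}
where $C$ does not depend on $T$. Since $T$ is arbitrary,
\begin{equation}\label{transform}
\Lambda(w)\,\P_\mu\big[e^{-cwZ_t}\big(e^{-i\theta u\la f,X_t\ra}-e^{-\chi wZ_t}\big)\big]\to0 .
\end{equation}

Let $\mathbf n_1$ and $\mathbf n_2$ be the images of the measure $\Lambda(w)\vartheta(wZ_t)\,d\P_\mu$ under
$$
\big(wZ_t,\ u\la f,X_t\ra\big)\quad\mbox{and}\quad\big(wZ_t,\ wZ_t(\sigma_f(u)\cC+d_f(u))/a\big),
$$
respectively. Their total mass is bounded, by \eqref{loc1}. Applying \eqref{loc1} at $w/\delta$ and at $w/2$ shows that the masses of $\{wZ_t\le\delta\}$ and $\{wZ_t\ge1/\delta\}$ are eventually $O(\delta)$. So the measures $\mathbf n_2$ are tight on $(0,\infty)\times\R$.

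By \eqref{transform}, $\int e^{-cx-i\theta y}\,d(\mathbf n_1-\mathbf n_2)\to0$ for all $c\ge0$ and $\theta\in\R$. By the continuity theorem, along any subsequence on which $\mathbf n_2$ converges, $\mathbf n_1$ has the same limit. It remains to integrate $h(y/x)$. \qed

The choice $a=I(u)$ is admissible exactly when $u\to0$ and
$$
\beta(u):=\frac{\ell(u)}{I(u)\Lambda(u)}\to0 .
$$
We now show that this is the typical situation. For large $s$, define $w(s)$ and $u(s)$ by
$$
\tau(w(s))=s,\qquad u(s)I(u(s))=w(s).
$$

\begin{lemma}\label{good}
\begin{description}
\item[(1)] Along any sequence with $u\to0$ and $\beta(u)\to0$, replacing $u$ by $bu$ changes $I$, $\sigma_f$ and $d_f$ by $o(I(u))$, locally uniformly in $b\in(0,\infty)$.
\item[(2)] There is a set $\cT$ of density one, independent of $k$, such that for all $R$,
\begin{equation}\label{T}
\int_{t-R}^{t+R}\big(1\wedge\beta(u(s))\big)\,ds\to0,\qquad t\to\infty,\ t\in\cT .
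\end{equation}
Under {\rm(M)} one can take $\cT=[0,\infty)$.
\end{description}
\end{lemma}

\pf (1) By Lemmas \ref{mech}(1) and \ref{N}, $I(bu)\asymp I(u)$ and $\beta(bu)\asymp\beta(u)$. So we may assume $b\ge1$. Then $bu=v_s$ with $s=O(1/\Lambda(u))$. By \eqref{sd}, each of the three functions has the form $\int_0^\infty e^{-\eta r}j(r)\ell(v_r)\,dr$, with $j$ bounded and uniformly continuous. Its value at $bu$ is $\int_s^\infty e^{-\eta(r-s)}j(r-s)\ell(v_r)\,dr$. The difference is $o(I(u))+O(s\ell(u))=o(I(u))$.

(2) The same shift formula gives $u(\Lambda(u)-\lambda_k)I'(u)=\eta I(u)-\ell(u)$. So the function $\Psi:=\log I+\eta\tau^{\lambda_k}$ satisfies $-u\Psi'(u)\ge\beta(u)/2$. By Lemma \ref{N}, $0\le d\log(uI(u))/d\log u\le2$. Also $-\frac d{ds}\log w(s)\ge\Lambda(w(s))/2$. Therefore
\begin{equation}\label{Psi}
\int_{s_1}^{s_2}\beta(u(s))\,\Lambda(w(s))\,ds\le8\big(\Psi(u(s_2))-\Psi(u(s_1))\big).
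\end{equation}
For large $s$ we have $I(u(s))\le1$ and $u(s)\ge w(s)$, so $\Psi(u(s))\le\eta\tau^{\lambda_k}(w(s))\lesssim s$. Since $\Lambda(w(s))\to\infty$, the Ces\`aro means of $\beta(u(s))$ tend to $0$.

The same is then true of the bounded function $t\mapsto\int(1\wedge\beta(u(s)))e^{-|t-s|}ds$, and of the sum of these functions over $k$ with weights $2^{-k}$. A bounded nonnegative function whose Ces\`aro means vanish tends to $0$ along a set of density one. This gives $\cT$.

Now assume (M), and let $p\in(0,1)$, $b\ge1$ and $x\le u_0$. From $\ell(x)=x\int_0^\infty ye^{-xy}\nu(y,\infty)\,dy$ we get
$$
\ell(x/b)=bx\int_0^\infty ye^{-xy}\nu(by,\infty)\,dy\lesssim b^{1-p}(\ell(x)+x)\lesssim b^{1-p}\ell(x).
$$
Here we used $\nu(by,\infty)\lesssim(by)^{-p}$ for $y<1$. The flow started at $u/b$ lies between $v_r/b$ and $v_r$. So $\ell$ along this flow is $O(b^{1-p}\ell(v_r))$ for $r\le\tau^{\lambda_k}(u)$, and $O(b^{1-p})$ afterwards. Since $I(u)\ge e^{-\eta\tau^{\lambda_k}(u)}I(u_0)$, it follows that
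$$
I(u/b)\le C'_p\,b^{1-p}I(u).
$$

Take $b=u(s)/u(s+1)$. The case $p=1/2$ gives $w(s)/w(s+1)\gtrsim b^{1/2}$. By \eqref{N'} and \eqref{clock}, $\log(w(s)/w(s+1))\sim\Lambda(w(s))$. So $\log b\le3\Lambda(w(s))$ for large $s$. For any $p$, the increment of $\Psi(u(\cdot))$ over $[s,s+1]$ is at most
$$
(1-p)\log b+\log C'_p+2\eta\log b/\Lambda(u(s)).
$$
By \eqref{Psi}, $\limsup_{s\to\infty}\int_s^{s+1}\beta(u(r))\,dr\le24(1-p)$. Let $p\to1$. \qed

\noindent\textbf{Proof of Theorem \ref{main}:}\quad Let $h$ be bounded and uniformly continuous, and put
$$
\mathcal E(t,w):=\Lambda(w)\,\P_\mu\big[\vartheta(wZ_t)\big(h(\Gamma_t(f))-\mathbb Eh(\cC)\big)\big].
$$
By \eqref{loc1}, $\mathcal E$ is bounded for large $t$ and $w\in J_R(t)$. We claim that $\mathcal E(t,w)\to0$ along every sequence with $t\to\infty$, $w=uI(u)\in J_R(t)$ and $\beta(u)\to0$.

Take $a=I(u)$. Passing to a subsequence, we may assume that $\sigma_f(u)/a$ and $d_f(u)/a$ converge, the first to a positive limit. Lemma \ref{llt} then proves the claim with $u$ in place of $u_k(Z_t)$ in the definition of $\Gamma_t(f)$. It also shows that this modified variable is tight under $\Lambda(w)\vartheta(wZ_t)\,d\P_\mu$.

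By the tightness of $\mathbf n_2$, we may restrict to $\delta\le wZ_t\le1/\delta$. On this event, Lemma \ref{good}(1) and the monotonicity of $uI(u)$ give $u_k(Z_t)\sim u/(wZ_t)$. By Lemma \ref{good}(1) again, replacing $u$ by $u_k(Z_t)$ changes $\sigma_f$ and $d_f$ by $o(\sigma_f(u))$. This proves the claim.

By the claim and \eqref{T},
$$
\int_{t-R}^{t+R}|\mathcal E(t,w(s))|\,ds\to0,\qquad t\to\infty,\ t\in\cT .
$$
Combining this with \eqref{frullani}, we get
\begin{equation}\label{final}
\P_\mu[h(\Gamma_t(f));\cS]\to\P_\mu(\cS)\,\mathbb Eh(\cC).
\end{equation}

Property \eqref{T} is unchanged if $t$ is shifted by a constant. For $r\ge t_0$ we have $X_r\in\cM_0\cup\{0\}$, and $\Gamma_t(f)$ is a fixed function of $X_t$. By the Markov property, \eqref{final} therefore holds with $\cS\cap B$ in place of $\cS$ for every $B\in\sigma(X_s,s\le r)$. Every event can be approximated by such events, so the proof is complete. \qed

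\noindent\textbf{Proof of Theorem \ref{LLN}:}\quad Assume (N). We may suppose that $f\in\mathcal H$ and $f\ne0$. By Lemma \ref{N}, every sequence $(u,1)$ with $u\to0$ is eventually admissible, and $\sigma_f(u),d_f(u)\to0$. So Lemma \ref{llt} and \eqref{frullani} give \eqref{lln}.

Conversely, suppose that \eqref{lln} holds for bounded $f$ but (N) fails. Lemma \ref{size} and \eqref{loc1} remain available, as their proofs did not use (N). Fix a bounded $f\in\mathcal H$, $f\neq0$, and a small $\delta>0$ to be chosen below. We now work with $V$, and write
$$
\bar v_r=v_r^{-M}(w),\qquad\underline v_r=v_r^{2M}(w),\qquad\Theta=\Lambda+M,\qquad j_r=\partial_w\bar v_r=\frac{\bar v_r\Theta(\bar v_r)}{w\Theta(w)} .
$$

We first bound a second moment from below. For small $w$ and $r\le\delta$, comparison gives $\underline v_r\le V_rw\le\bar v_r$. Since
$$
\frac d{dr}\log(\bar v_r/\underline v_r)=3M-\big(\Lambda(\underline v_r)-\Lambda(\bar v_r)\big),
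$$
we have $\int_0^\delta(\Lambda(\underline v_r)-\Lambda(\bar v_r))\,dr\le3M\delta$. By Lemma \ref{mech}(1), $\Phi'(\underline v_r)-\Phi'(\bar v_r)\lesssim\Lambda(\underline v_r)-\Lambda(\bar v_r)$.

Let $\cL_{r,s}$, $r\le s\le\delta$, be the propagator of the equation for $V$ linearized at $V_\cdot w$. Its potential is $-\psi'(\cdot,V_pw)$, while $j_r=\exp\int_0^r(\Phi'(\bar v_p)+M)\,dp$. So, as positive kernels,
$$
e^{-C\delta}(j_s/j_r)P_{s-r}\le\cL_{r,s}\le e^{C\delta}(j_s/j_r)P_{s-r}.
$$
It follows that $(\cL_{0,\delta}f)^2\ge j_\delta^2f_*$, where $f_*:=\big((|P_\delta f|-C'\delta\|f\|_\infty)^+\big)^2$ and $C'$ does not depend on $\delta$ or $w$. Choose $\delta$ so that $\la f_*,\phi\ra_m>0$.

By the Cauchy-Schwarz inequality, $\cL_{r,\delta}[(\cL_{0,r}f)^2]\gtrsim j_\delta j_rf_*$. Hence
\begin{align*}
-\partial_\theta^2V_\delta(w+\theta f)\big|_{\theta=0}&=\int_0^\delta\cL_{r,\delta}\big[\psi''(\cdot,V_rw)(\cL_{0,r}f)^2\big]dr\\
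&\gtrsim f_*\,j_\delta\int_0^\delta|\Phi''(\bar v_r)|\,j_r\,dr=f_*\,j_\delta\,\frac{p(w)}w,
\end{align*}
where $p(w):=(\Phi'(w)-\Phi'(\bar v_\delta))/\Theta(w)$. Put $w'=\bar v_\delta$, so that $dw'=j_\delta\,dw$. Differentiating the Laplace functional twice and using the Markov property, we obtain
\begin{equation}\label{second}
\P_\mu\big[\la f,X_{t+\delta}\ra^2e^{-w\|X_{t+\delta}\|}\big]\,w\,dw\gtrsim p(w)\,\P_\mu\big[\la f_*,X_t\ra e^{-w'\|X_t\|}\big]\,dw' .
\end{equation}

Since \eqref{N'} fails, there are $\eps>0$ and $x_n\to0$ with $\int_0^{\delta/2}\ell(v_r^{-M}(x_n))\,dr\ge\eps$. Let $J_n$ be the interval of those $w\le x_n$ from which $\bar v$ reaches $x_n$ within time $\delta/2$. By \eqref{clock} and $\Phi'=\Lambda-\ell$,
\begin{equation}\label{p}
p(w)\ge1-e^{-\eps}-\ell(w)/\Theta(w),\qquad w\in J_n .
\end{equation}
The image of $J_n$ under $w\mapsto w'$ is an interval $[a_n,b_n]$ with $b_n\to0$ and $\tau(a_n)-\tau(b_n)\to\delta/2$. By \eqref{comp}, $U_{\delta/4}(Ka_n)\le b_n/K$ for large $n$.

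By \eqref{comp} again, for a large fixed $R$ the function $\Xi(\cdot,Ka_n)$ decreases by at least a positive constant over $[\tau(Ka_n)-R,\tau(Ka_n)]$. So there are $c_1>0$ and times $t_n$ in this interval with $\Xi(t_n,Ka_n)-\Xi(t_n+\delta/4,Ka_n)\ge c_1$. Consequently
\begin{equation}\label{hit}
\P_\mu\int_{a_n}^{b_n}\|X_{t_n}\|e^{-w'\|X_{t_n}\|}dw'\ge\Xi(t_n,Ka_n)-\Xi(t_n,b_n/K)\ge c_1 .
\end{equation}

Integrate \eqref{second} over $J_n$ with $t=t_n$. The left side is at most
$$
\P_\mu\Big[\Big(\frac{\la f,X_{t_n+\delta}\ra}{\|X_{t_n+\delta}\|}\Big)^2\int_0^{x_n\|X_{t_n+\delta}\|}se^{-s}ds\Big].
$$
This tends to $0$, by \eqref{lln} on $\cS$ and because $\|X_t\|$ is eventually bounded on $\cS^c$.

On the right side we use \eqref{p}. By \eqref{loc1} and the identity $dw'/(w'\Theta(w'))=dw/(w\Theta(w))$, the term $\ell/\Theta$ contributes at most a constant times
$$
\int_{J_n}\frac{\ell(w)}{w\,\Theta(w)^2}\,dw\le\frac1{\Theta(x_n)}\to0 .
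$$
By \eqref{hit} and \eqref{lln} for $f_*$ and $1$, the lower limit of the remaining term is at least
$$
(1-e^{-\eps})\,c_1\la f_*,\phi\ra_m/\la1,\phi\ra_m>0 .
$$
This contradiction proves (N). \qed

\end{document}
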